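\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\Per}{\mathrm{PerCSP}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{The Complexity of the Periodic Constraint Satisfaction Problem\\ in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study constraint satisfaction problems whose infinite instances repeat along the grid $\Z^d$, where the dimension $d$ is fixed and offsets are written in unary. We prove that every constraint language on the tractable side of the Bulatov--Zhuk dichotomy remains solvable in polynomial time on these instances. For every other language the problem is PSPACE-complete when $d=1$ and undecidable when $d\ge2$.

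The algorithm comes from a structure theorem. Over a tractable language, every satisfiable instance has a solution whose period is polynomial in the size of its description. The proof combines translation-invariant distributions on solutions with a locality theorem for the linear equations that an instance implies.
\end{abstract}

\section{Introduction}

In the Constraint Satisfaction Problem (CSP) one has to give values from a finite domain to a set of variables, so that certain tuples of variables fall in prescribed relations. Fixing a finite set $\Gamma$ of admissible relations, the constraint language, gives the problem $\CSP(\Gamma)$. Bulatov \cite{Bulatov} and Zhuk \cite{Zhuk20} proved that $\CSP(\Gamma)$ is in P if the core of $\Gamma$ has a weak near-unanimity polymorphism. We call such languages \emph{Taylor}. All other languages give NP-complete problems.

Many constraint networks are built by repeating one pattern in time or in space. In the \emph{periodic} CSP the input is such a pattern, and the question is whether all its translates along $\Z^d$ can be satisfied together. Wang's domino problem \cite{Wang}, which Berger \cite{Berger} proved undecidable, is of this form. Orlin \cite{Orlin} showed that periodic Boolean satisfiability is PSPACE-complete in dimension one, and Marathe, Hunt, Rosenkrantz and Stearns \cite{MHRS} studied Schaefer's Boolean languages under periodic specifications. Freedman \cite{Freedman} contrasted undecidable periodic 3-SAT with decidable periodic 2-SAT, and suggested that this contrast reflects the one between NP-complete and polynomial-time problems. The work closest to ours is that of Chen \cite{Chen}, who found two broad families of languages whose periodic CSP is in P. These results leave open whether every tractable language stays tractable on periodic instances of a given dimension.

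There is related work in symbolic dynamics. Kitchens and Schmidt \cite{KS} proved that periodic points are dense in subshifts that are groups. B\'eaur and Kari \cite{BeaurKari} derived decision procedures for such subshifts, and Salo \cite{Salo} treated a wider class that includes quasigroup shifts. By Wang's argument, the existence of periodic solutions gives decidability. It gives no useful running time unless the period can be bounded.

We prove a polynomial bound. For each Taylor language and each $d$, every satisfiable instance has a solution whose period is polynomial in the size of the input (Theorem~\ref{thm:period}). It is therefore enough to solve polynomially many finite instances on tori. This yields a complete classification in every fixed dimension (Theorem~\ref{thm:main}). For $d\ge2$ the problem is either in P or undecidable, with no complexity-theoretic assumption.

Our starting point is an idea of Butti and Dalmau \cite{BD} from their study of the CSP on anonymous networks. They first find a solution of the basic linear programming relaxation that treats indistinguishable variables alike. They then round it, using symmetric polymorphisms, to a true solution that does the same. In a periodic instance the translates of a variable are indistinguishable, so for languages with symmetric polymorphisms of all arities their method gives period~$1$. We keep the first step, in the form of a translation-invariant distribution on solutions. We replace the second by a bounded number of partial roundings, each of which shrinks the domains and gives up a polynomial amount of symmetry.

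The difficulty is that an instance may imply relations between very distant variables, and respecting these could force a long period. We show that the relations which matter have short explanations. For a non-linear simple quotient of the domains, they arise by chaining equalities between nearby variables. For a linear quotient, they are combinations of implied equations of polynomial range (Theorem~\ref{thm:local}).

Several ingredients come from earlier work. Reducing to strong subuniverses, weakening constraints one at a time, and measuring congruence classes by differences in $\Z_p$ are ideas of Zhuk \cite{Zhuk20,Zhuk21}. Factoring out minimal congruences, with separate treatment of the central ones, follows Bulatov \cite{Bulatov}. The observation that propagation cannot decrease probability is used by Barto and Kozik \cite{BK}. The passage from linear systems to modules is the one in \cite{KS}.

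Section~\ref{sec:prelim} describes the model and the results that we quote. Section~\ref{sec:structure} proves the structure theorem. Section~\ref{sec:complexity} derives the classification and shows why the dimension and the encoding are restricted. The Conclusion lists open questions, and the Appendix contains the remaining proofs.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Languages and Polymorphisms.}
Let $\Gamma$ be a finite set of relations on a finite set $D$. A \emph{polymorphism} of $\Gamma$ is an operation on $D$ that preserves each relation when applied coordinatewise. The language is a \emph{core} if all its unary polymorphisms are bijections. Every language retracts onto a core. Composing a solution with the retraction preserves its period, so we always assume that $\Gamma$ is a core.

An operation $w$ of arity $m\ge3$ is a \emph{weak near-unanimity} (WNU) operation if $w(a,\dots,a)=a$ and
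\[w(b,a,\dots,a)=w(a,b,a,\dots,a)=\dots=w(a,\dots,a,b)\]
for all $a,b$. The core $\Gamma$ is \emph{Taylor} if it has a WNU polymorphism.

\paragraph{The Periodic Model.}
An instance $I$ of $\Per_d(\Gamma)$ consists of a set $X$ of $n$ \emph{types} and a finite list of constraints
\[R\big((x_1,z_1),\dots,(x_l,z_l)\big),\qquad R\in\Gamma,\quad x_i\in X,\quad z_i\in\{0,\dots,r-1\}^d.\]
The \emph{offsets} $z_i$ are written in unary. The variables are the elements of $V=X\times\Z^d$. A \emph{solution} is a map $\nu:V\to D$ that satisfies every translate of every listed constraint. The problem is to decide whether a solution exists.

A map $\nu$ has \emph{period} $q$ if it is invariant under translation by $q\Z^d$. Reducing all positions modulo $q$ gives a finite instance $I_q$ of $\CSP(\Gamma)$ on $X\times\Z_q^d$. Its solutions correspond to the solutions of $I$ of period $q$.

\paragraph{Systems.}
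Fix $d$, $k$ and $m$. Let $\cA$ be the class of algebras $(A;w)$ with $|A|\le k$ and $w$ an $m$-ary WNU operation. This class is closed under subalgebras and quotients, and is finite up to isomorphism.

Suppose that each type $x$ is given an algebra $A_x\in\cA$. A \emph{configuration} assigns an element of $A_x$ to each variable $(x,z)$. A \emph{system} is a nonempty set $\Sigma$ of configurations that is closed in the product topology, invariant under translations, and closed under $w$ applied coordinatewise. We write $\Sigma_U$ for its projection to $U\subseteq V$, and call $\Sigma_v$ the \emph{domain} of $v$.

An \emph{$r$-box} is a translate of $B_0=X\times\{0,\dots,r-1\}^d$. The system has \emph{window} $r$ if it contains every configuration that satisfies the constraints $(B,\Sigma_B)$ for all $r$-boxes $B$. By compactness, a condition on finitely many variables that holds throughout such a system follows from finitely many of these constraints. The solutions of a satisfiable instance over a Taylor language form a system with window $r$.

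For a system with $n$ types and window $r$, we call a quantity \emph{polynomially bounded} if it is at most $(2nr)^c$, where $c$ depends only on $d,k,m$.

\paragraph{Algebraic Tools.}
For a prime $p\nmid m$, we regard $\Z_p$ as an algebra with $w(a_1,\dots,a_m)=m^{-1}(a_1+\dots+a_m)$. Affine maps are homomorphisms. The nonempty subalgebras of a finite power of $\Z_p$ are exactly the affine subspaces. Indeed, a subalgebra containing $0$ is permuted by $a\mapsto m^{-1}a$ and is closed under $(a,b)\mapsto m^{-1}(a+b)$, so it is closed under addition.

A relation is \emph{subdirect} if it projects onto each factor. For a binary relation $M$ we write $C+M=\{b:(a,b)\in M\text{ for some }a\in C\}$. A \emph{Helly family} of an algebra $S$ is a nonempty family $\cC$ of nonempty proper subalgebras with the following properties.
\begin{enumerate}
\item[(H1)] If $C\in\cC$ and $M\le S^2$ is subdirect, then $C+M\in\cC\cup\{S\}$. In particular, $\cC$ is invariant under automorphisms.
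\item[(H2)] Let $R\le S^l$ be subdirect and let $C_1,\dots,C_l\in\cC$. If for all $i,j$ some $a\in R$ has $a_i\in C_i$ and $a_j\in C_j$, then $R$ meets $C_1\times\dots\times C_l$.
\end{enumerate}
Simple algebras are understood to have at least two elements. Appendix~\ref{app:prelim} explains how the next statement is read off from its source.

\begin{theorem}[Zhuk \cite{Zhuk21}]\label{thm:zhuk}
Every simple algebra in $\cA$ is isomorphic to some $\Z_p$ or has a Helly family.
\end{theorem}

The \emph{algebraic length} of an oriented walk in a digraph is the number of forward steps minus the number of backward steps.

\begin{theorem}[Barto, Kozik and Niven \cite{BKN}]\label{thm:loop}
A finite digraph with no sources and no sinks, with a closed walk of algebraic length $1$, and with a WNU polymorphism has a loop.
\end{theorem}

\section{Invariant Distributions and Short Periods}\label{sec:structure}

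Let $\Sigma$ be a system with window $r$. A \emph{$q$-reduction} of $\Sigma$ is a nonempty subset $\Sigma'\subseteq\Sigma$ that is closed under $w$, invariant under $q\Z^d$, and defined by constraints on $r$-boxes. It \emph{eliminates} a simple algebra $S$ if $\Sigma'_v\ne\Sigma_v$ whenever $S$ is a quotient of $\Sigma_v$. We show that each $S$ can be eliminated with $q$ polynomially bounded. The constructions need not be effective, because the algorithm will only use the resulting bound.

\subsection{Non-linear Quotients}

The following lemma plays the part of the symmetric fractional solution in \cite{BD}. It is proved in Appendix~\ref{app:structure}.

\begin{lemma}\label{lem:measure}
Every system $\Sigma$ contains a system $\Omega$ that carries a translation-invariant probability measure $\mu$ which is positive on every nonempty relatively open subset of $\Omega$.
\end{lemma}

Fix such $\Omega$ and $\mu$, and a simple algebra $S$ with a Helly family $\cC$. Let $\Sigma^\circ$ be the system defined by the constraints $(B,\Omega_B)$ for all $r$-boxes $B$. Then $\Omega\subseteq\Sigma^\circ\subseteq\Sigma$. We shall use the following fact twice.
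\begin{itemize}
\item[($*$)] If $E\le S^2$ is reflexive and symmetric, and $C+E=C$ for some nonempty proper $C\subseteq S$, then $E$ is the equality relation.
\end{itemize}
It holds because the transitive closure of $E$ is a congruence with more than one class.

A \emph{probe at $v$} is a pair $\pi=(v,\varphi)$ with $\varphi:\Omega_v\to S$ a surjective homomorphism. For $\nu\in\Sigma^\circ$ put $\pi(\nu)=\varphi(\nu(v))$. For $\alpha\in\Aut(S)$ put $\alpha\pi=(v,\alpha\circ\varphi)$. Two probes are \emph{twins} if they agree on all of $\Omega$. Let $G$ be the graph on the probes that joins two twins whenever their variables lie in a common $r$-box. Translations and $\Aut(S)$ both act on $G$.

For $C,C'\in\cC$, we say that $(\pi,C)$ and $(\pi',C')$ \emph{conflict} if no $\nu\in\Sigma^\circ$ has $\pi(\nu)\in C$ and $\pi'(\nu)\in C'$.

\begin{lemma}\label{lem:connected}
Let $\pi,\pi'$ be twins, and let $C,C'\in\cC$ with $C$ maximal under inclusion. If $(\pi,C)$ and $(\pi',C')$ conflict, then $\pi$ and $\pi'$ are connected in $G$.
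\end{lemma}

\begin{proof}
Let $v,v'$ be the variables of $\pi,\pi'$. Call a variable \emph{inner} if some probe at it is a twin of $\pi$, and \emph{outer} otherwise. Thus $v$ and $v'$ are inner.

Let $u$ be outer, and consider the reflexive symmetric subalgebra
\[E=\{(\pi(\nu_1),\pi(\nu_2)):\nu_1,\nu_2\in\Omega,\ \nu_1(u)=\nu_2(u)\}\le S^2.\]
If $E$ were the equality relation, then on $\Omega$ the value $\pi(\nu)$ would be a homomorphic image of $\nu(u)$, and $u$ would be inner. So $C+E\supsetneq C$ by ($*$), and $C+E=S$ by (H1) and maximality. As $\pi$ and $\pi'$ are twins, there are $\nu_1,\nu_2\in\Omega$ with
\begin{equation}\label{eq:outer}
\nu_1(u)=\nu_2(u),\qquad \pi(\nu_1)\in C,\qquad \pi'(\nu_2)\in C'.
\end{equation}

Call an assignment \emph{bad} if it gives $\pi$ a value in $C$ and $\pi'$ a value in $C'$. By compactness, some finite set of constraints of $\Sigma^\circ$ forms an instance with no bad solution. We modify this instance by \emph{detaching} occurrences of outer variables: one occurrence of $u$ in one constraint is replaced by a fresh variable $u'$ with domain $\Omega_u$. Each $\nu\in\Omega$ induces a solution of every instance obtained in this way, by giving $u'$ the value $\nu(u)$.

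\begin{claim}
Detaching one occurrence of an outer variable creates no bad solution.
\end{claim}

Let $J$ and $J'$ be the instances before and after detaching $u'$ from $u$. Suppose that $J'$ has a bad solution $\rho$, with $\rho(u)=a_0$ and $\rho(u')=a_1$. Put $N=|\Omega_u|+1$. Build an instance $K$ from variables $t_1,\dots,t_N$ and one copy of $J'$ for each pair $i<j$. In copy $(i,j)$, the variable $u$ is identified with $t_i$ and $u'$ with $t_j$. The copies are otherwise disjoint.

The values of all the copies of $\pi$ and $\pi'$, taken over all solutions of $K$, form a subalgebra of a power of $S$. It is subdirect, because any $\nu\in\Omega$ can be used in all copies at once. We require each copy of $\pi$ to lie in $C$ and each copy of $\pi'$ to lie in $C'$. Any two of these requirements can be met together.
\begin{itemize}
\item If they belong to different copies, use $\nu_1$ or $\nu_2$ from \eqref{eq:outer} in each copy, as needed. All the $t_i$ receive the same value.
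\item If both belong to copy $(i,j)$, set $t_1=\dots=t_i=a_0$ and $t_{i+1}=\dots=t_N=a_1$. Use $\rho$ in each copy $(l,l')$ with $l\le i<l'$. In every other copy, use a member of $\Omega$ with the appropriate value at $u$.
\end{itemize}
By (H2), some solution of $K$ is bad in every copy. It has $t_i=t_j$ for some $i<j$, by the choice of $N$. Then copy $(i,j)$ gives a bad solution of $J$. This contradiction proves the claim.

Now detach all occurrences of outer variables. In the resulting instance, distinct constraints share only inner variables. The variables $v$ and $v'$ lie in the same connected component, since otherwise two members of $\Omega$ could be combined into a bad solution. Hence they are joined by a sequence of inner variables in which consecutive members share an $r$-box. The twins of $\pi$ at these variables form a path from $\pi$ to $\pi'$ in $G$.
\end{proof}

Let $G_q$ be the quotient of $G$ by $q\Z^d$. Since $G$ has only short edges, a lattice computation (Appendix~\ref{app:structure}) gives the following.

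\begin{lemma}\label{lem:lattice}
There is a polynomially bounded $q$ such that $\pi$ and $\alpha\pi$ lie in different components of $G_q$, for every probe $\pi$ and every automorphism $\alpha\ne\mathrm{id}$.
\end{lemma}

\begin{proposition}\label{prop:helly}
If the simple algebra $S$ has a Helly family, then some $q$-reduction of $\Sigma$ with $q$ polynomially bounded eliminates $S$.
\end{proposition}

\begin{proof}
Take $q$ from Lemma~\ref{lem:lattice}, so that $\Aut(S)$ acts freely on the components of $G_q$. All probes in one component have the same distribution under $\mu$, and this distribution has full support on $S$. Choose one component from each orbit, and assign to its probes a set of $\cC$ of maximum probability. Extend this choice by the rule $C_{\alpha\pi}=\alpha(C_\pi)$. Then $C_\pi$ is constant on the components of $G_q$. Each $C_\pi$ maximizes $\mu(\pi\in C)$ over $C\in\cC$, and so it is also maximal under inclusion.

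Suppose that $(\pi,C_\pi)$ and $(\pi',C_{\pi'})$ conflict. Let $M=\{(\pi(\nu),\pi'(\nu)):\nu\in\Omega\}$ and $F=C_\pi+M$. The set $F$ misses $C_{\pi'}$, so $F\in\cC$ by (H1). Therefore
\[\mu(\pi\in C_\pi)\le\mu(\pi'\in F)\le\mu(\pi'\in C_{\pi'}).\]
Exchanging $\pi$ and $\pi'$ shows that equality holds throughout. The subset of $\Omega$ on which $\pi'\in F$ and $\pi\notin C_\pi$ is thus open and null, hence empty. So $C_\pi+(M\circ M^{-1})=C_\pi$, and by ($*$) the relation $M\circ M^{-1}$ is equality.

Since $M$ is subdirect and $S$ is finite, $M$ is the graph of an automorphism. That is, $\pi$ and $\alpha\pi'$ are twins for some $\alpha$. The pairs $(\pi,C_\pi)$ and $(\alpha\pi',\alpha(C_{\pi'}))$ conflict, so these twins are connected in $G$ by Lemma~\ref{lem:connected}. Hence $C_\pi=\alpha(C_{\pi'})$. But then every $\nu\in\Omega$ with $\pi(\nu)\in C_\pi$ has $\pi'(\nu)\in C_{\pi'}$, which contradicts the conflict.

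There are therefore no conflicts. By (H2) and compactness, the set
\[\Sigma'=\{\nu\in\Sigma^\circ:\pi(\nu)\in C_\pi\text{ for every probe }\pi\}\]
is nonempty, so it is a $q$-reduction. Suppose that $S$ is a quotient of $\Sigma_v$. Either $\Omega_v\ne\Sigma_v$ or there is a probe at $v$. In both cases $\Sigma'_v\ne\Sigma_v$.
\end{proof}

\subsection{Linear Quotients}

Fix a prime $p\le k$ with $p\nmid m$. We need two facts about linear equations. Both follow from classical degree bounds for polynomial ideals, as shown in Appendix~\ref{app:structure}.

\begin{lemma}\label{lem:syzygy}
Let $L$ be a linear subspace of $\Z_p^{B_0}$. There is a polynomially bounded $r'\ge r$ with the following property. Let $(L_z)_{z\in\Z^d}$ be any family of cosets of $L$, and consider the conditions $h|_{B_0+z}\in L_z$ on a map $h:V\to\Z_p$. If the conditions lying within each single $r'$-box have a common solution, then all the conditions have a common solution.
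\end{lemma}

\begin{lemma}\label{lem:linearperiod}
A system with window $r$ in which every type has the algebra $\Z_p$ contains a configuration of polynomially bounded period.
\end{lemma}

We want to apply Lemma~\ref{lem:linearperiod} to the image of $\Sigma$ in its linear quotients, and for this we must bound the window of that image. The next lemma describes what can happen to an implied equation when a variable is split in two.

\begin{lemma}\label{lem:potential}
Let $A\in\cA$. Let $Q\le A\times A\times\Z_p$ contain $(a,a,0)$ for all $a\in A$, and contain no triple $(a,a,c)$ with $c\ne0$. Let $\beta$ be the equivalence relation generated by the pairs $(a,b)$ that occur in $Q$. Then $\beta$ is a congruence, and there is a map $g:A\to\Z_p$ such that
\begin{enumerate}
\item $c=g(a)-g(b)$ for all $(a,b,c)\in Q$;
\item $(a,b)\mapsto g(a)-g(b)$ is a homomorphism from $\beta\le A^2$ to $\Z_p$.
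\end{enumerate}
\end{lemma}

\begin{proof}
View $(a,b,c)\in Q$ as an arc from $a$ to $b$ with label $c$. The \emph{weight} of an oriented walk is the sum of its forward labels minus the sum of its backward labels. We first show that closed walks have weight $0$.

Consider the digraph on $A\times\Z_p$ with arcs $(a,i)\to(b,i+c-1)$ for $(a,b,c)\in Q$. It is preserved by $w$. It has no sources or sinks, since it contains the arcs $(a,i)\to(a,i-1)$. It has no loop, since no $(a,a,1)$ lies in $Q$.

Suppose that a closed walk at $a$ has nonzero weight. By repeating it we may assume that its weight is $1$. If its algebraic length is $\lambda$, it lifts to a walk from $(a,0)$ to $(a,1-\lambda)$. Continue with $1-\lambda$ steps of the form $(a,i)\to(a,i-1)$, taken backwards if this number is negative. The result is a closed walk of algebraic length $1$, contrary to Theorem~\ref{thm:loop}.

Choose a base point in each $\beta$-class, and let $g(a)$ be the weight of any walk from $a$ to its base point. This gives (1). The triples (start, end, weight) of the walks with $2j$ steps, alternately forward and backward, form a subalgebra of $A\times A\times\Z_p$. Every vertex has a loop of weight $0$, so for large $j$ this subalgebra is $\{(a,b,g(a)-g(b)):(a,b)\in\beta\}$. Hence $\beta$ is a congruence and (2) holds.
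\end{proof}

Call a congruence $\theta$ of $A$ \emph{$p$-linear} if there is a map $g:A\to\Z_p$ that is injective on each $\theta$-class and such that $(a,b)\mapsto g(a)-g(b)$ is a homomorphism $\theta\to\Z_p$.

\begin{theorem}\label{thm:local}
Let $\Sigma$ be a system with window $r$, and let $X_0$ be a set of types whose algebra is $\Z_p$. Then the projection $Y$ of $\Sigma$ to $X_0\times\Z^d$ has a polynomially bounded window.
\end{theorem}

\begin{proof}
If all domains outside $X_0$ are singletons, then $Y$ has window $r$. Otherwise we construct a system with the same types, the same projection $Y$ and a polynomially bounded window, in which every non-singleton domain outside $X_0$ is smaller. Repeating this at most $k$ times proves the theorem.

Replace each $A_x$ with $x\notin X_0$ by the domain of $x$. If this domain is not a singleton, choose a congruence $\theta_x$ of it that is minimal above equality. We factor out these congruences in two stages.

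\smallskip\noindent\emph{Stage 1: the congruences that are not $p$-linear.}
Let $\theta$ act as $\theta_x$ on the types where $\theta_x$ is chosen and is not $p$-linear, and as equality elsewhere. Let $\Sigma^1$ be the system defined by the constraints $(B,\Sigma_B/\theta)$ for all $r$-boxes $B$. It has window $r$, it contains $\Sigma/\theta$, and its domains are the $\Sigma_v/\theta$.

\begin{claim}
The projection of $\Sigma^1$ to $X_0\times\Z^d$ is $Y$.
\end{claim}

The set $Y$ is closed and its finite projections are affine subspaces. So it suffices to take an affine function $\ell$ of finitely many variables that vanishes on $Y$, and to show that it vanishes on $\Sigma^1$. By compactness, $\ell=0$ follows from a finite set of constraints of $\Sigma$. We saturate these constraints under $\theta$, one coordinate of one constraint at a time, and show that $\ell=0$ remains a consequence.

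Let $J$ be the current instance. Suppose that the next coordinate is occupied by a variable $u$ of type $x$, where $\theta_x$ is not $p$-linear. Replace that occurrence by a fresh variable $u'$, and add the constraint $(u,u')\in\theta_x$. Let
\[Q=\{(\rho(u),\rho(u'),\ell(\rho)):\rho\text{ is a solution of the new instance}\}.\]
Members of $\Sigma$ satisfy $J$ and take every value of $A_x$ at $u$, so $(a,a,0)\in Q$ for all $a$. A solution with $\rho(u)=\rho(u')$ is a solution of $J$, so it has $\ell(\rho)=0$. Thus Lemma~\ref{lem:potential} applies, and gives $g$ and $\beta\subseteq\theta_x$.

Suppose that some triple of $Q$ has a nonzero last entry. Then $\beta$ is not equality, so $\beta=\theta_x$. The relation $\{(a,b)\in\theta_x:g(a)=g(b)\}$ is a congruence strictly below $\theta_x$, so it is equality. This makes $\theta_x$ a $p$-linear congruence, a contradiction. Hence $\ell=0$ still follows after saturating this coordinate.

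When all coordinates are saturated, any choice of representatives for a member of $\Sigma^1$ satisfies the resulting constraints. So $\ell$ vanishes on $\Sigma^1$, and the claim is proved.

\smallskip\noindent\emph{Stage 2: the $p$-linear congruences.}
Now let $\theta$ act as $\theta_x$ on the types where $\theta_x$ is $p$-linear, with witnessing map $g_x$. On all other types let $\theta$ be equality and $g_x=0$. We write $g$ for the coordinatewise application of these maps. Let $R=\Sigma^1_{B_0}$, and for $a\in R$ put
\[L(a)=\{g(b)-g(a):b\in R,\ (a,b)\in\theta\}\subseteq\Z_p^{B_0}.\]
This set is a homomorphic image of the $\theta$-class of $a$ in $R$, and it contains $0$. So it is a linear subspace, and it depends only on that class.

If $a=w(a_1,\dots,a_m)$, then varying $a_i$ within its class shows that $L(a)\supseteq m^{-1}L(a_i)=L(a_i)$. Hence there is a largest subspace $L$ among the $L(a)$. The set $R^+=\{a\in R:L(a)=L\}$ is an \emph{ideal} of $R$: the value of $w$ on elements of $R$ lies in $R^+$ as soon as one argument does. Let $\Sigma^+$ consist of the members of $\Sigma^1$ that lie in $R^+$ on every $r$-box.

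\begin{claim}
The projection of $\Sigma^+$ to $X_0\times\Z^d$ is $Y$.
\end{claim}

Fix finitely many $r$-boxes and a finite set $W\subseteq X_0\times\Z^d$. For each of these boxes, the members of $\Sigma^1$ that lie in $R^+$ on it form a nonempty ideal of $\Sigma^1$. The intersection of finitely many nonempty ideals is a nonempty ideal. Its projection to $W$ is therefore a nonempty ideal of the affine space $Y_W$. If this ideal contains $y'$, then it contains
\[w(y,y',\dots,y')=y'+m^{-1}(y-y')\]
for all $y\in Y_W$, so it is all of $Y_W$. The claim follows by compactness.

\begin{claim}
The system $\Sigma^+/\theta$ has window $r'$, where $r'$ is given by Lemma~\ref{lem:syzygy} for $L$.
\end{claim}

Let $\bar\nu$ agree with some member of $\Sigma^+/\theta$ on each $r'$-box. For every $z$ choose $a^z\in R^+$ that represents $\bar\nu$ on $B_0+z$, and put $L_z=g(a^z)+L$. If $\nu\in\Sigma^+$ represents $\bar\nu$ on an $r'$-box, then $h=g(\nu)$ satisfies all conditions $h|_{B_0+z}\in L_z$ within that box. By Lemma~\ref{lem:syzygy}, a single $h$ satisfies the conditions for all $z$.

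Since $L=L(a^z)$, there is $b^z\in R^+$ in the class of $a^z$ with $g(b^z)=h|_{B_0+z}$. Each $g_x$ is injective on classes, so the tuples $b^z$ agree where they overlap. Together they form a member of $\Sigma^+$ that represents $\bar\nu$. This proves the claim.

The system $\Sigma^+/\theta$ has projection $Y$ and a polynomially bounded window, and every chosen $\theta_x$ has been factored out. This is the required construction.
\end{proof}

\begin{proposition}\label{prop:linear}
Some $q$-reduction of $\Sigma$ with $q$ polynomially bounded eliminates $\Z_p$.
\end{proposition}

\begin{proof}
For each type $x$ whose domain has $\Z_p$ as a quotient, fix a homomorphism $\varphi_x$ of the domain onto $\Z_p$. Add a new type $\hat x$ whose value at $z$ is $\varphi_x(\nu(x,z))$. The enlarged system has at most $2n$ types and window $r$. By Theorem~\ref{thm:local} and Lemma~\ref{lem:linearperiod}, its projection to the new types contains a configuration $y$ of polynomially bounded period $q$. Take
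\[\Sigma'=\{\nu\in\Sigma:\varphi_x(\nu(x,z))=y(\hat x,z)\text{ for all such }x\text{ and all }z\}.\qedhere\]
\end{proof}

\subsection{The Structure Theorem}

\begin{theorem}\label{thm:period}
There is a constant $c=c(d,k,m)$ such that every system with $n$ types and window $r$ contains a configuration of period at most $(2nr)^c$.
\end{theorem}

\begin{proof}
A $q$-reduction can be viewed as a system with $nq^d$ types and window $r$, by grouping the positions into cubes of side $q$. The variables and their domains are unchanged. A configuration of period $q'$ in the new system has period $qq'$ in the old one.

List the simple algebras of $\cA$ up to isomorphism. A \emph{round} eliminates them one after another, regrouping after each step. This is possible by Theorem~\ref{thm:zhuk} and Propositions~\ref{prop:helly} and~\ref{prop:linear}.

A domain with at least two elements at the start of a round has a simple quotient $S$. It either shrinks before the turn of $S$ or shrinks at that turn. After $k-1$ rounds all domains are therefore singletons. The one remaining configuration is periodic, with period the product of the numbers $q$ used. The number of steps depends only on $k$ and $m$, and each $q$ is polynomial in $r$ and the current number of types. So the product is polynomially bounded.
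\end{proof}

\section{The Complexity of the Periodic CSP}\label{sec:complexity}

We can now state the classification.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite constraint language and let $d\ge1$. If $\Gamma$ is Taylor, then $\Per_d(\Gamma)$ is solvable in polynomial time. Otherwise $\Per_d(\Gamma)$ is PSPACE-complete for $d=1$ and undecidable for $d\ge2$.
\end{theorem}

Section~\ref{sec:hard} treats the languages that are not Taylor, by adapting standard reductions. Section~\ref{sec:easy} gives the algorithm, and Section~\ref{sec:limits} discusses the restrictions of the model.

\subsection{Intractable Languages}\label{sec:hard}

In a periodic instance, an equality constraint cannot be removed by identifying two variables. As in \cite{BD,DK}, we therefore use definitions without equality. Let $\Gamma^c$ be $\Gamma$ together with all singleton unary relations. The following lemma is proved in Appendix~\ref{app:complexity}.

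\begin{lemma}\label{lem:constants}
If $\Gamma$ is a core, then $\Per_d(\Gamma^c)$ reduces in polynomial time to $\Per_d(\Gamma)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\Gamma$ is not Taylor]
The algebra of polymorphisms of $\Gamma^c$ has no WNU operation. So it has a subalgebra $P$ with a homomorphism $\varphi$ onto a two-element algebra $\{0,1\}$ whose operations are all projections \cite{MM,BJK}; see also \cite[Section 4]{Zhuk21}. Hence $\varphi^{-1}(R)$ is preserved by all polymorphisms of $\Gamma^c$, for every Boolean relation $R$.

If $R$ is a clause with three literals, then no two coordinates of $\varphi^{-1}(R)$ are always equal. An invariant relation with this property has a primitive positive definition without equality \cite{Geiger}; see \cite[Section 2]{BK}. Replace each clause of a periodic 3-SAT instance by this definition, using new types at offset $0$ for the quantified variables. Together with Lemma~\ref{lem:constants}, this reduces periodic 3-SAT to $\Per_d(\Gamma)$.

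Periodic 3-SAT is PSPACE-hard for $d=1$ \cite{Orlin,MHRS} and undecidable for $d=2$ \cite{Berger,Freedman}. Further dimensions can be left unused. Finally, a one-dimensional instance is satisfiable exactly when the overlap digraph of its valid assignments to an $r$-box has a cycle. This can be tested in polynomial space.
\end{proof}

\subsection{Tractable Languages}\label{sec:easy}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\Gamma$ is Taylor]
Let $\Gamma$ have a WNU polymorphism of arity $m$, and let $c=c(d,|D|,m)$ be the constant of Theorem~\ref{thm:period}. Given $I$, run the algorithm of \cite{Bulatov} or \cite{Zhuk20} on the finite instances $I_q$ for $q=1,\dots,(2nr)^c$. Accept if one of them is satisfiable.

A solution of any $I_q$ gives a solution of $I$. Conversely, if $I$ is satisfiable, then some $I_q$ in this range is satisfiable by Theorem~\ref{thm:period}. There are polynomially many instances, and each has polynomial size.
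\end{proof}

The same procedure solves the search problem. A solution of a satisfiable $I_q$ can be found in polynomial time \cite{BJK}, and its table of $nq^d$ values describes a solution of $I$.

\subsection{Limits of the Bound}\label{sec:limits}

Both examples below use the Taylor language on $\Z_2$ with the relations $a+b+c=0$ and $a=1$. Let $\sigma_i$ be the unit translation in direction $i$, acting on maps $y:\Z^d\to\Z_2$, and let $s_i=\sigma_i-1$. One new type and one constraint suffice to express $s_iy$ in terms of $y$.

\begin{example}[The exponent grows with the dimension]
For $l\ge1$, consider the equations
\[s_1^ly=1,\qquad s_iy=s_{i+1}^ly\quad(1\le i<d).\]
They need $O(dl)$ types and offsets in $\{0,1\}^d$. To obtain a solution, map $\sigma_i$ to the unit $1+s^{l^{d-i}}$ of $\Z_2[s]/(s^{l^d+1})$. Let $y(z)$ be the coefficient of $s^{l^d}$ in the image of $\sigma_1^{z_1}\cdots\sigma_d^{z_d}$.

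Every solution satisfies $s_d^{l^d}y=1$. So the minimal polynomial of $\sigma_d$ on $y$ is $s_d^{l^d+1}$, and every period exceeds $l^d$. The constant in Theorem~\ref{thm:period} must therefore be at least $d$.
\end{example}

\begin{example}[Binary offsets give NP-hardness for $d=2$]
Take a Subset Sum instance with positive integers $a_1,\dots,a_l$ and target $b\le\sum_ia_i$. Put $e_i=2^la_i+2^{i-1}$ and $e=\sum_ie_i$. Consider the equations
\[s_1^{2^l(b+1)}y=0,\qquad s_2^{e-2^lb+1}y=0,\qquad \prod_{i=1}^l\big(s_1^{e_i}+s_2^{e_i}\big)\,y=1.\]
Since $s_i^{2^j}=\sigma_i^{2^j}-1$, they have a description of polynomial size when offsets are written in binary.

The product is a sum of distinct monomials $s_1^js_2^{e-j}$, one for each subset of $\{1,\dots,l\}$. The first two equations force such a monomial to annihilate $y$ unless $2^lb\le j<2^l(b+1)$, that is, unless the subset has sum $b$. If there is no such subset, the equations are unsatisfiable. If there is one, then $y(z)=\binom{z_1}{j}\binom{z_2}{e-j}\bmod2$ is a solution for the corresponding $j$.
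\end{example}

\section{Conclusion}

In every fixed dimension, the periodic CSP is solvable in polynomial time for all Taylor languages, because satisfiable instances have solutions of polynomial period. The remaining languages are PSPACE-complete or undecidable.

The exponent that our proof gives is very large, and we know only the lower bound $d$. Its true dependence on the dimension and the domain is open. A second question concerns unsatisfiable instances over Taylor languages: must one of them already fail on a box of polynomial size? Our argument starts from a global solution and does not answer this. One may also ask for which groups other than $\Z^d$ a comparable bound holds.

\appendix

\section{Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Derivation of Theorem~\ref{thm:zhuk}]
Zhuk \cite{Zhuk21} defines three types of strong subuniverse: binary absorbing with respect to a given term, central, and PC. The whole algebra belongs to each type. We use the following results of that paper for $S\in\cA$ with $|S|\ge2$.
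\begin{enumerate}
\item[(i)] (Theorem 3.3 and Lemma 3.4.) Either $S$ has a nonempty proper strong subuniverse, or it has a $p$-affine quotient. The further alternative, an essentially unary subquotient, is excluded by the WNU operation.
\item[(ii)] (Lemma 4.1.) On a $p$-affine algebra, whose universe is a power of $\Z_p$, the operation $w$ is a multiple of the sum of its arguments.
\item[(iii)] (Theorem 3.5.) Let $R\le S^l$ be subdirect, with $l\ge2$, and let $C_1,\dots,C_l$ be strong subuniverses of the same type. The first projection of $R\cap\prod_iC_i$ has that type, provided that the type is not PC or that $S$ has no nonempty proper central subuniverse. Moreover, if $R$ misses $\prod_iC_i$ but meets each product obtained by replacing one $C_i$ with $S$, then $l=2$.
\end{enumerate}
Let $S$ be simple. If it has a $p$-affine quotient, then $S\cong\Z_p$ by (ii). Otherwise choose a type for which $S$ has a nonempty proper subuniverse, choosing PC only if no other type is available. Let $\cC$ consist of all nonempty proper subuniverses of that type. The first part of (iii) gives (H1). The second part, applied to the projection of $R$ to a minimal set of coordinates on which the requirements fail, gives (H2).
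\end{proof}

\section{Proofs from Section~\ref{sec:structure}}\label{app:structure}

\begin{proof}[Proof of Lemma~\ref{lem:measure}]
Average the point masses at the translates of one member of $\Sigma$ over growing cubes. A weak limit point of these averages is an invariant probability measure on $\Sigma$.

There are countably many cylinder sets. For each cylinder that has positive mass under some invariant probability measure on $\Sigma$, choose one such measure. Let $\mu$ be a convex combination of the chosen measures with positive coefficients, and let $\Omega$ be its support. Then $\Omega$ is closed and invariant, and it contains the support of every invariant probability measure on $\Sigma$. Applying $w$ to $m$ independent samples from $\mu$ gives another such measure, whose support contains $w(\Omega,\dots,\Omega)$. Hence $\Omega$ is closed under $w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
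The quotient $G_1$ has at most $n'=nk^k$ vertices. Label its oriented edges by their displacements in $G$, whose entries have absolute value less than $r$. Put
\[\Delta=d!\,(2n'r)^d,\qquad q=(k!)^{\lceil\log_2\Delta\rceil}.\]
Then $q$ is polynomially bounded.

Fix a probe $\pi$, and let $H\le\Z^d$ be the group of displacements of closed walks at its image in $G_1$. The fundamental cycles of a spanning tree give generators of $H$ with entries at most $2n'r$ in absolute value. Let $T$ be the torsion subgroup of $\Z^d/H$. Its order is the greatest common divisor of the largest nonvanishing minors of the matrix of generators, so $|T|\le\Delta$. It follows that $|qT|$ is coprime to $k!$.

Suppose that $\pi$ and $\alpha\pi$ are connected in $G_q$. Then $G_1$ has a walk from $\pi$ to $\alpha\pi$ with some displacement $z\in q\Z^d$. Concatenating its images under the powers of $\alpha$ shows that $k!\,z\in H$. So $z+H$ and $z/q+H$ are torsion elements, and $z+H\in qT$. Since $k!$ annihilates $z+H$, we get $z\in H$.

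Prefixing a closed walk of displacement $-z$ gives a path from $\pi$ to $\alpha\pi$ in $G$ itself. These probes are then twins. As $\pi$ maps $\Omega$ onto $S$, this forces $\alpha=\mathrm{id}$.
\end{proof}

The remaining two lemmas use the following classical bounds. Parts (a) and (b) are due to Hermann \cite{Hermann}; see \cite[Section 3]{Asch} for a modern proof. Part (c) is due to Dub\'e \cite{Dube}.

\begin{theorem}\label{thm:degrees}
For every $e$ there is a constant $\gamma$ such that the following hold in any polynomial ring in $e$ variables over a field, for every $\delta\ge2$.
\begin{enumerate}
\item[(a)] If a matrix has at most $\delta$ rows and columns and entries of degree at most $\delta$, then its kernel is generated by vectors of degree at most $\delta^\gamma$.
\item[(b)] If a polynomial of degree at most $\delta$ lies in the ideal generated by at most $\delta$ given polynomials of degree at most $\delta$, then it is a combination of them with coefficients of degree at most $\delta^\gamma$.
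\item[(c)] For any monomial order, an ideal as in (b) has a Gr\"obner basis of degree at most $\delta^\gamma$.
\end{enumerate}
\end{theorem}

Let $P=\Z_p[\sigma_1,\dots,\sigma_d]$, and let $\Lambda$ be the corresponding ring of Laurent polynomials. We identify the variable $(x,z)$ with $\sigma^ze_x$, where $(e_x)_{x\in X}$ is a basis of $\Lambda^n$. Linear forms in finitely many variables then become elements of $\Lambda^n$.

\begin{proof}[Proof of Lemma~\ref{lem:syzygy}]
Choose $t\le nr^d$ linear forms whose common kernel is $L$. The conditions say that the translates of these forms take prescribed values. Such a set of equations is solvable if and only if every finite linear combination with zero left side also has zero right side.

These combinations form the kernel of a map $\Lambda^t\to\Lambda^n$, given by a matrix over $P$ of degree at most $dr$. Each element of the kernel becomes a vector over $P$ after multiplication by a monomial. So by Theorem~\ref{thm:degrees}(a), the kernel is spanned over $\Z_p$ by translates of vectors over $P$ of some polynomially bounded degree $\delta'$. Each of these involves only equations within one box of side $r'=r+\delta'$. By hypothesis, its right side is zero.
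\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linearperiod}]
Call the system $Y$. Let $F=\Lambda^{n+1}$, with an extra basis vector $e_0$ that stands for the constant $1$. The affine space $Y_{B_0}$ is defined by at most $nr^d$ equations $\ell=b$, with $\ell$ a linear form and $b\in\Z_p$. Let $U\le F$ be generated by the corresponding vectors $\ell-be_0$ and by the vectors $(\sigma_i-1)e_0$. The members of $Y$ correspond to the $\Z_p$-linear functionals on $F$ that vanish on $U$ and send $e_0$ to $1$. In particular, $e_0\notin U$.

Fix a direction $i$ and put $s=\sigma_i-1$. We first find a polynomially bounded $a$ such that
\begin{equation}\label{eq:saturation}
f\in F,\quad s^jf\in U\text{ for some }j\quad\Longrightarrow\quad s^af\in U.
\end{equation}
Let $U_0\le P^{n+1}$ have the same generators as $U$, and put $h=s\sigma_1\cdots\sigma_d$. Identify $P^{n+1}$ with the forms of degree $n$ in two new variables $\xi,\eta$. Let $\mathfrak a\subseteq P[\xi,\eta]$ be the ideal generated by $U_0$. Its part of degree $n$ in $\xi,\eta$ is exactly $U_0$. With one more variable $\tau$, the saturation of $\mathfrak a$ by $h$ is
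\[(\mathfrak a:h^\infty)=(\mathfrak a,\,1-h\tau)\cap P[\xi,\eta].\]
Only $d+3$ variables are involved. By Theorem~\ref{thm:degrees}(c) with an elimination order, the saturation has generators of polynomially bounded degree. By (b), each of them is a combination of $1-h\tau$ and the generators of $\mathfrak a$, with coefficients of degree at most some polynomially bounded $a$. Substituting $\tau=1/h$ gives $h^a(\mathfrak a:h^\infty)\subseteq\mathfrak a$.

If $s^jf\in U$, then a monomial multiple of $f$ lies in $P^{n+1}\cap(\mathfrak a:h^\infty)$. Multiplying it by $h^a$ puts it in $U_0$. Monomials are units of $\Lambda$, so \eqref{eq:saturation} follows.

Let $q$ be the least power of $p$ with $q\ge a$, so that $\sigma_i^q-1=s^q$. Suppose that $e_0=u+s^qf$ with $u\in U$ and $f\in F$. Since $se_0\in U$, we get $s^{q+1}f\in U$. By \eqref{eq:saturation} we have $s^qf\in U$, and so $e_0\in U$, which is false. Hence $e_0\notin U+s^qF$, and some member of $Y$ is invariant under translation by $q$ in direction $i$.

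The members with this invariance form a system with window $\max(r,q+1)$. Apply the argument to the $d$ directions in turn. This gives a member of $Y$ with a polynomially bounded period in each direction. All these periods are powers of $p$, so the largest one is a period in every direction.
\end{proof}

\section{Proofs from Section~\ref{sec:complexity}}\label{app:complexity}

\begin{proof}[Proof of Lemma~\ref{lem:constants}]
Add a type $c_a$ for each $a\in D$. For every $R\in\Gamma$ and $(a_1,\dots,a_l)\in R$, add the constraint $R((c_{a_1},0),\dots,(c_{a_l},0))$. In any solution $\nu$, each map $\alpha_z:a\mapsto\nu(c_a,z)$ is an endomorphism of the core, and hence an automorphism.

We make a variable $u$ \emph{imitate} $(c_a,0)$ by adding a further copy of these constraints with $u$ in place of $(c_a,0)$. This forces $\nu(u)=\nu(c_a,0)$, because two bijections that agree outside $a$ also agree at $a$. The same holds for all translates.

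For each $a\in D$ and each unit coordinate vector $z$, make $(c_a,z)$ imitate $(c_a,0)$. Replace each singleton constraint $u\in\{a\}$ by making $u$ imitate $(c_a,0)$. A solution of the original instance extends to the new one by setting $\nu(c_a,z)=a$. Conversely, in a solution $\nu$ of the new instance all the $\alpha_z$ equal one automorphism $\alpha$, and $\alpha^{-1}\circ\nu$ solves the original instance.
\end{proof}

\end{document}
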